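# Mirror symmetry for non-abelian Landau–Ginzburg and Calabi–Yau orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the non-abelian Landau–Ginzburg mirror conjecture of Takahashi, Ebeling–Gusein-Zade and Priddis–Ward–Williams for the bigraded state spaces of all invertible polynomials. We show that its failure outside the "parity condition" is caused by a missing discrete torsion, the class of the spin double cover. With the appropriate twist, there is a canonical mirror map for every group of monomial symmetries. The same twist gives a mirror theorem for quotients of Batyrev–Borisov complete intersections by finite groups of lattice symmetries. This proves a corrected form of a conjecture of Stapledon.

## 1. Introduction

Write $\mathbf e(x)=\exp(2\pi i x)$.

### 1.1. The problem

As in [PWW], an *invertible polynomial* $W$ in $n$ variables is a sum, in disjoint variables, of chains $x_1^{a_1}x_2+\dots+x_k^{a_k}$ ($k\ge1$) and loops $x_1^{a_1}x_2+\dots+x_k^{a_k}x_1$ ($k\ge2$), with all $a_i\ge2$. Write $W=\sum W_i$, where $W_i=\prod_jx_j^{A_{ij}}$ and $A_{ii}=a_i$. The transposed matrix defines $W^T$.

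Let $D$ and $D^\vee$ be the groups of diagonal symmetries of $W$ and $W^T$. They are dual under $(\mathbf e(a),\mathbf e(b))=\mathbf e(a^TAb)$. The annihilator of $H\le D$ is denoted $H^T$. Let $\Pi$ be the group of permutations preserving $W$. These are the permutations commuting with $A$, so they also preserve $W^T$.

For a symmetry $g$, let $N_g=\dim\operatorname{Fix}g$, and let $\Omega_g$ be the space of top-degree forms on $\operatorname{Fix}g$ modulo multiples of $dW$. A symmetry $h$ maps $\Omega_g$ to $\Omega_{hgh^{-1}}$ by push-forward. The state spaces $\mathcal A(W,G)$ and $\mathcal B(W,G)$ are both $(\bigoplus_{g\in G}\Omega_g)^G$, with respective bidegrees
$$(\deg+\operatorname{age}g-\iota,\ N_g-\deg+\operatorname{age}g-\iota),\qquad(\deg+\operatorname{age}g-\iota,\ \deg+\operatorname{age}g^{-1}-\iota).$$
Here $\deg$ is the weighted degree of a form, normalised by $\deg W=1$. The number $\iota$ is the sum of the weights. It equals the sum of the entries of $A^{-1}$, so it is the same for $W^T$.

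The non-abelian mirror conjecture [EG1, PWW] predicts that
$$\mathcal A(W,H\rtimes S)\cong\mathcal B(W^T,H^T\rtimes S)\tag{1}$$
for $S\le\Pi$ normalising $H$, provided $S$ satisfies the *parity condition* (PC): the fixed space of every subgroup of $S$ has even codimension. Without a condition on $S$, (1) is false [PWW, §6.2].

### 1.2. Previous results

- For $S=1$, (1) is due to Kreuzer [Kre] and Krawitz [Kra].
- Priddis, Ward and Williams [PWW] matched certain subspaces for Fermat polynomials.
- Basalaev and Ionov [BI] proved (1) under PC for $x_1^p+\dots+x_p^p$, $p$ prime, with the diagonal groups $\langle j_W\rangle$ and $\mathrm{SL}^{\rm diag}_W$. They related PC to signs by which centralisers act, and found mirror maps in some cases outside PC.
- Clawson, Johnson, Morais, Priddis and White [C+] proved (1) under two technical hypotheses, which they verified for $S$ of odd prime order.
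- Ebeling and Gusein-Zade proved the corresponding identity of Euler characteristics under PC in three cases: a single loop [EG2], cyclic $S$ [EG3], and $S$ whose non-trivial elements have cyclic centralisers [EG4]. In [EG4] they conjectured duality of Euler characteristics, zeta functions and E-functions on each *level*, that is, over each conjugacy class of $S$.

For Calabi–Yau varieties, Batyrev and Borisov [BB2] proved mirror duality of stringy Hodge numbers for toric complete intersections. Stapledon [St] treated hypersurfaces with a finite group $\Gamma$ of lattice symmetries and proved the duality for the untwisted sector. He conjectured that the quotients have mirror orbifold Hodge numbers whenever $\Gamma$ has determinant one.

### 1.3. New results

Let a finite group $\Gamma$ act on a real vector space $V$. For commuting $\sigma,\tau\in\Gamma$, put
$$\varepsilon(\sigma,\tau)=(-1)^{\operatorname{codim}V^{\langle\sigma,\tau\rangle}}.$$
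We say that $\Gamma$ satisfies the *commuting parity condition* (CPC) if $\varepsilon\equiv1$. For permutation groups we take $V=\mathbb R^n$. Clearly PC implies CPC.

We use two ways of twisting a sum of sectors before taking invariants.

- *Discrete torsion* by a normalised 2-cocycle $\omega$ multiplies the action of $h$ on the sector of $g$ by $\omega(h,g)/\omega(hgh^{-1},h)$.
- The *orientation twist* $\ell$ tensors each sector lying over $\sigma\in\Gamma$ with the line $\ell_\sigma=\det(V^\sigma)\otimes\mathbb C$.

By Lemma 1 below, $\ell$ is trivial exactly under CPC. For $\Gamma\subset\mathrm{SL}(V)$ it is the discrete torsion defined by the spin double cover.

Now let $G\le D\rtimes\Pi$ be any subgroup. Put $H=G\cap D$, and let $S$ be the image of $G$ in $\Pi$. Then $G=\{\lambda\sigma:\sigma\in S,\ \lambda\in\gamma(\sigma)\}$ for a 1-cocycle $\gamma:S\to D/H$. Define a group and a 2-cocycle on it by
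$$G^\star=H^T\rtimes S,\qquad\omega(\chi\sigma,\chi'\sigma')=(\chi',\gamma(\sigma^{-1})).$$
If $G=H\rtimes S$, then $\omega=1$.

**Theorem A.** *For every invertible $W$ and every $G\le D\rtimes\Pi$, there is a canonical level-preserving isomorphism of bigraded spaces*
$$\mathcal A(W,G)\cong\mathcal B^{\ell,\omega}(W^T,G^\star),$$
*where the superscripts denote the two twists.*

For Fermat polynomials with exponents at least 3, this covers every group of linear symmetries. Indeed, a symmetry preserves the zero set of the Hessian determinant, so it permutes the coordinate hyperplanes.

**Corollary B.** *Fix $W$ and $S\le\Pi$. Then (1) holds for all $S$-stable $H\le D$ if and only if $S$ satisfies CPC. In particular, the non-abelian mirror conjecture is true. Under CPC, the orbifold E-functions satisfy the identity conjectured in* [EG4] *on each level:*
$$E^{[\sigma]}(W,H\rtimes S)(t,\bar t)=(-1)^nE^{[\sigma]}(W^T,H^T\rtimes S)(t^{-1},\bar t).\tag{2}$$

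The E-function determines the reduced orbifold zeta function and Euler characteristic [EG4, §1], so their duality follows too. CPC is strictly weaker than PC, as $\langle(123),(12)(45)\rangle\subset S_5$ shows.

For the Calabi–Yau theorem, let $M,N$ be dual lattices of rank $n$. Let $\Delta_1,\dots,\Delta_r\subset M_{\mathbb R}$ and $\nabla_1,\dots,\nabla_r\subset N_{\mathbb R}$ be dual nef-partitions. Let $\Gamma\subset\mathrm{GL}(M)$ be a finite group preserving each $\Delta_j$, and hence each $\nabla_j$. Take $V=N_{\mathbb R}$.

Let $X$ and $X^\vee$ be the associated Calabi–Yau complete intersections, of dimension $d=n-r$. We assume that they are cut out by nondegenerate systems of $\Gamma$-invariant Laurent polynomials. Let $E_{\sigma,\tau}(X;u,v)$ be the trace of $\tau$ on the $\sigma$-twisted sector, defined in §5.1.

**Theorem C.** *For all commuting $\sigma,\tau\in\Gamma$,*
$$E_{\sigma,\tau}(X;u,v)=\varepsilon(\sigma,\tau)\,(-v)^d\,E_{\sigma,\tau}(X^\vee;u,v^{-1}).\tag{3}$$
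*For $\Gamma\subset\mathrm{SL}(M)$ this has the following consequences.*

1. *The stringy E-functions satisfy $E_{\rm st}(X/\Gamma;u,v)=(-v)^dE^{\rm spin}_{\rm st}(X^\vee/\Gamma;u,v^{-1})$, where "spin" denotes the spin discrete torsion.*
2. *If $\mathcal X,\mathcal X^\vee$ are orbifold models given by $\Gamma$-invariant crepant simplicial fans, then the Chen–Ruan Hodge numbers satisfy $h^{p,q}([\mathcal X/\Gamma])=h^{p,d-q}_{\rm spin}([\mathcal X^\vee/\Gamma])$.*
3. *Under CPC the twist can be omitted. This applies, for example, if $\Gamma$ is cyclic or has odd order.*

The twist cannot be omitted in general (§6). All these results concern state spaces and Hodge numbers. We make no claim about products or enumerative invariants.

**Sources of ideas.** Both theorems rest on a finite Fourier transform between twisted sectors (§3). The lattice description of transposition is due to Borisov [Bo]. The combinatorics of §5 adapts [BB2, BM, St] to twisted sectors. A twist by the spin obstruction also occurs in the equivariant T-duality of tori [GT].

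## 2. The orientation twist

**Lemma 1.** *The twist $\ell$ is trivial if and only if CPC holds. If $\Gamma\subset\mathrm{SL}(V)$, then $\ell$ is isomorphic to the discrete torsion of the extension pulled back from $\mathrm{Spin}(V)$, and $\tau$ acts on $\ell_\sigma$ by $\varepsilon(\sigma,\tau)$ whenever $\sigma\tau=\tau\sigma$.*

*Proof.* A conjugation-equivariant family of lines indexed by $\Gamma$ is determined up to isomorphism by the characters of the centralisers. A real operator of finite order has determinant $(-1)^c$, where $c$ is the codimension of its fixed space. So $\tau$ acts on $\ell_\sigma$ by $\varepsilon(\sigma,\tau)\det\sigma$. Both CPC and triviality of $\ell$ force $\Gamma\subset\mathrm{SL}(V)$, by taking $\sigma=1$. This proves the first and last claims.

Now let $\sigma,\tau\in\mathrm{SO}(V)$ commute. Split $V$ into planes on which both are rotations and lines on which they act by signs. Let $n_{\pm\pm}$ count the lines of each type. The determinant conditions give $n_{+-}\equiv n_{-+}\equiv n_{--}\pmod 2$, so $\varepsilon(\sigma,\tau)=(-1)^{n_{--}}$.

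In the Clifford algebra, the lift of each of $\sigma,\tau$ is a product of even elements from the planes and an even monomial in the unit vectors of the lines. The factors from the planes commute with all other factors. The two monomials share $n_{--}$ vectors. So the commutator of the lifts is $(-1)^{n_{--}}$. ∎

## 3. A Fourier transform between twisted sectors

Let $N\subset V$ and $M\subset V^*$ be $\Gamma$-stable full lattices. Assume that the dual lattice $M^\#$ of $M$ lies in $N$, or equivalently that $N^\#\subset M$. Put $T=V_{\mathbb C}/M^\#$ and $T^\vee=V^*_{\mathbb C}/N^\#$.

Fix $\sigma\in\Gamma$. On both $V$ and $V^*$, let $w\mapsto\bar w$ denote averaging over $\langle\sigma\rangle$. Let $Q$ be zero on the $\sigma$-invariants and $(1-\sigma)^{-1}$ on their invariant complement. Since $(1-\sigma^{-1})^{-1}\sigma^{-1}=-(1-\sigma)^{-1}$, we have
$$\langle Qa,\sigma^{-1}b\rangle=-\langle a,Qb\rangle.\tag{4}$$

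Let $\bar M,\bar N$ be the images of $M,N$ under averaging. For $m\in\bar M$ and $\nu\in\bar N$, let $M(m)\subset M$ and $N(\nu)\subset N$ be the fibres. Define
$$T_\nu=\{w\in V_{\mathbb C}:(1-\sigma)w+\nu\in N\}/M^\#\ \subset T.$$
This is a finite union of cosets of the subtorus with Lie algebra $V^\sigma_{\mathbb C}$. Let $U_{m,\nu}$ be the space of functions on $T_\nu$ of weight $m$ for that subtorus:
$$\phi(w+y)=\mathbf e\langle m,y\rangle\,\phi(w)\qquad(y\in V^\sigma_{\mathbb C}).$$
For $k\in N$ and $l\in M$, define operators on $U_{m,\nu}$ by
$$t_k\phi(w)=\phi(w+k),\qquad q_l\phi(w)=\mathbf e\langle l,(1-\sigma)w+\nu\rangle\,\phi(w).$$
Exchanging the roles of $M$ and $N$ gives spaces $U^\vee_{\nu,m}$ with operators $t_l$ and $q_k$.

**Lemma 2.** *There are isomorphisms $\Phi:U_{m,\nu}\to U^\vee_{\nu,m}$, compatible with the action of $\Gamma$ on triples $(\sigma,m,\nu)$, such that*
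$$\Phi t_k=q_k\Phi,\qquad\Phi q_l=t_{\sigma^{-1}l}\Phi.$$

*Proof.* A point $w$ of $T_\nu$ equals $Qb+\bar w$, where $b=(1-\sigma)w+\nu\in N(\nu)$. So $\phi\in U_{m,\nu}$ is determined by its values $\phi(Qb)$ for $b\in N(\nu)$. Since $T_\nu$ is closed in $T$, the space $U_{m,\nu}$ is spanned by the restrictions of the characters $a\in M(m)$.

Consider the matrix
$$\Theta_{b,a}=\mathbf e\langle a,Qb\rangle,\qquad b\in N(\nu),\ a\in M(m).$$
The numbers $\langle a,Qb\rangle$ have bounded denominators. So $\Theta$ is periodic in both indices, and we may treat it as a finite matrix. We have just identified $U_{m,\nu}$ with the image of $\Theta$. By (4), the same argument identifies $U^\vee_{\nu,m}$ with the image of the Hermitian adjoint $\Theta^*$.

For any matrix, $\Theta^*$ maps $\operatorname{im}\Theta$ isomorphically onto $\operatorname{im}\Theta^*$. Hence
$$(\Phi\phi)(Qa)=\operatorname*{mean}_{b\in N(\nu)}\ \mathbf e(-\langle a,Qb\rangle)\,\phi(Qb)\tag{5}$$
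defines an isomorphism. It involves no choices, so it is compatible with $\Gamma$.

For the first relation, substitute $b'=b+(1-\sigma)k$ in (5). Since $Qb+k=Qb'+\bar k$, we get $(\Phi t_k\phi)(Qa)=\mathbf e\langle a,k\rangle(\Phi\phi)(Qa)$.

For the second, put $a'=a+(1-\sigma)\sigma^{-1}l$. Then
$$(\Phi\phi)(Qa+\sigma^{-1}l)=\mathbf e\langle l,\nu\rangle(\Phi\phi)(Qa'),\qquad\langle a',Qb\rangle=\langle a,Qb\rangle-\langle l,b-\nu\rangle.$$
So translation by $\sigma^{-1}l$ inserts the factor $\mathbf e\langle l,b\rangle$ in (5). ∎

## 4. Landau–Ginzburg models

### 4.1. A basis of the Jacobian module

Draw an arrow $i\to j$ whenever $i\ne j$ and $A_{ij}\ne0$. A *matching* of a set of vertices is a set of arrows whose endpoint pairs partition that set. Transposition reverses arrows, so it gives a bijection on matchings.

The following lemma restates Kreuzer's basis; compare [EGT, Proposition 12].

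**Lemma 3.** *The space $\Omega_1$ has the basis*
$$x^{A^T\alpha}\prod_{(i\to j)\in P}W_i\cdot d\log x_1\wedge\dots\wedge d\log x_n.$$
*Here $\alpha\in[0,1)^n$ satisfies $A^T\alpha\in\mathbb Z^n$, and $P$ is a matching of $\{i:\alpha_i=0\}$.*

*Proof.* It suffices to treat one loop or chain in $k$ variables. By [Kre] (see also [Kra]), the forms $x^p\bigwedge d\log x_j$ give a basis when $p$ ranges as follows.

- For a loop: $1\le p_j\le a_j$ for all $j$.
- For a chain: $p=(a_1,1,a_3,1,\dots,a_{2l-1},1,p_{2l+1},\dots,p_k)$, where $0\le2l\le k$, $1\le p_{2l+1}<a_{2l+1}$, and $1\le p_j\le a_j$ for $j>2l+1$.

We have $(A^T\alpha)_j=a_j\alpha_j+\alpha_{j-1}$, with $\alpha_0=\alpha_k$ for a loop and $\alpha_0=0$ for a chain. So $\alpha_j=0$ implies $\alpha_{j-1}=0$.

For a chain, the zeros of $\alpha$ therefore form an initial segment. This segment has a matching exactly when its length is even, say $2l$, and the matching is then unique. The recursion $\alpha_j=(p_j-\alpha_{j-1})/a_j$ for $j>2l$ identifies these $\alpha$ with the listed $p$.

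For a loop there are $\det A-1=\prod a_j-(-1)^k-1$ nonzero vectors $\alpha$, and none has a zero entry. For $\alpha=0$ there are $1+(-1)^k$ matchings. Since $A$ is invertible, these give $\prod a_j$ distinct exponents $p$. All satisfy $1\le p_j\le a_j$, so they exhaust the list. ∎

Rescaling the variables shows that the lemma remains true when the monomials of $W$ have arbitrary nonzero coefficients.

### 4.2. The sectors over a permutation

Apply §3 with $\Gamma=\Pi$, with $V=V^*=\mathbb R^n$ paired by $\langle a,b\rangle=a^TAb$, and with
$$N=A^{-1}\mathbb Z^n,\qquad M=(A^T)^{-1}\mathbb Z^n.$$
Then $M^\#=N^\#=\mathbb Z^n$. So $T=(\mathbb C^*)^n$, $D=N/\mathbb Z^n$ and $D^\vee=M/\mathbb Z^n$.

Fix $\sigma\in\Pi$. Let $\mathcal C$ be its set of cycles, and put $\delta=(n-\#\mathcal C)/2$. Each vertex has at most one incoming and one outgoing arrow, so cycles joined by an arrow have equal length. Define
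$$(A_\sigma)_{cc'}=\sum_{j\in c'}A_{ij}\qquad(i\in c).$$
This is the exponent matrix of an invertible polynomial in variables indexed by $\mathcal C$. A loop may fold to a shorter loop or to $z^{a+1}$. Equality of the cycle lengths gives $(A^T)_\sigma=(A_\sigma)^T$. From now on, arrows and matchings refer to $A_\sigma$.

Summation over cycles intertwines $A$ with $A_\sigma$. It therefore identifies $\bar N$ with $\{\beta:A_\sigma\beta\in\mathbb Z^{\mathcal C}\}$, and $\bar M$ with $\{\alpha:A_\sigma^T\alpha\in\mathbb Z^{\mathcal C}\}$. We write $U_{\alpha,\beta}$ for the corresponding space $U_{m,\nu}$.

Let $g=\lambda\sigma$ with $\lambda\in D$. Define its *type* $\beta\in[0,1)^{\mathcal C}$ by $\prod_{i\in c}\lambda_i=\mathbf e(\beta_c)$. Then $A_\sigma\beta$ is integral, so no arrow leaves the set $\{c:\beta_c=0\}$.

The eigenvalues of $g$ on a cycle $c$ are $\mathbf e((\beta_c+j)/\#c)$ for $0\le j<\#c$. So $\operatorname{Fix}g$ has one coordinate $z_c$ for each $c$ with $\beta_c=0$, namely the restriction of any $x_i$ with $i\in c$. The form $d\log z_c$ does not depend on $i$.

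The restriction $W_c$ of $W_i$ to $\operatorname{Fix}g$ also does not depend on $i\in c$, because $g$ permutes these monomials cyclically. Up to nonzero coefficients, $W|_{\operatorname{Fix}g}$ is the invertible polynomial given by the block of $A_\sigma$ on $\{c:\beta_c=0\}$.

Call $(\alpha,\beta,P)$ a *datum* if:

- $\alpha,\beta\in[0,1)^{\mathcal C}$, and both $A_\sigma^T\alpha$ and $A_\sigma\beta$ are integral;
- the supports $J=\operatorname{supp}\alpha$ and $I=\operatorname{supp}\beta$ are disjoint;
- $P$ is a matching of $\mathcal C\setminus(I\cup J)$.

This notion is symmetric under transposition, with $\alpha$ and $\beta$ exchanged. Put
$$\theta_P=\bigwedge_{(c\to c')\in P}W_c\,d\log z_c\wedge d\log z_{c'}.$$
By Lemma 3, $\Omega_g$ has the basis $z^{A_\sigma^T\alpha}\,\theta_P\wedge d\log z_J$, indexed by the data whose $\beta$ is the type of $g$. Here $d\log z_J=\bigwedge_{c\in J}d\log z_c$ for some ordering of $J$.

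Let $\nu\in\bar N$ correspond to $\beta$. By definition,
$$T_\nu=\bigsqcup_{\lambda\in D}\{x\in T:\lambda\sigma x=\mathbf e(\nu)x\}.$$
The piece indexed by $\lambda$ is nonempty exactly when $\lambda\sigma$ has type $\beta$, and it is then a coset of the connected group $T^\sigma$. Setting the coordinates in the cycles of $I$ to zero maps it to $\operatorname{Fix}(\lambda\sigma)$. The pull-back of $z^{A_\sigma^T\alpha}$ spans the functions of weight $\alpha$ on this piece. Summing over $\lambda$, we obtain
$$\mathcal U_\sigma:=\bigoplus_{\lambda\in D}\Omega_{\lambda\sigma}=\bigoplus_{(\alpha,\beta,P)}U_{\alpha,\beta}\cdot\theta_P\wedge d\log z_J.\tag{6}$$

The group $D$ preserves the $W_c$ and the $d\log z_c$. So $\mu=\mathbf e(k)\in D$ acts on (6) by $t_{-k}$. For $\chi=\mathbf e(l)\in D^\vee$, let $\hat\chi$ be the operator that multiplies $\Omega_{\lambda\sigma}$ by $(\chi,\lambda)^{-1}$. It acts on (6) by $q_{-l}$. Define $\mathcal U^\vee_\sigma$, $\theta_P^\vee$ and $\hat\mu$ in the same way for $W^T$.

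### 4.3. The mirror map

The vectors $e_c=\sum_{i\in c}e_i$ form a basis of $V^\sigma$. Let $e_I$ and $e_J$ be their wedge products over $I$ and $J$, and put $e_P=\bigwedge_{(c\to c')\in P}e_c\wedge e_{c'}$. Define $\Psi:\mathcal U_\sigma\to\mathcal U_\sigma^\vee\otimes\ell_\sigma$ by
$$\Psi\big(\phi\,\theta_P\wedge d\log z_J\big)=(\Phi\phi)\,\theta^\vee_P\wedge d\log z^\vee_I\ \otimes\ e_I\wedge e_J\wedge e_P.\tag{7}$$
Reordering $J$ changes both sides by the same sign, and reordering $I$ changes neither side. So $\Psi$ is canonical.

By (6) and Lemma 2, $\Psi$ is an isomorphism. Writing ${}^\sigma\chi=\sigma\chi\sigma^{-1}$, we have on $\mathcal U_\sigma$
$$\Psi\tau=\tau\Psi\quad(\tau\in\Pi),\qquad\Psi\mu=\hat\mu\Psi,\qquad\Psi\hat\chi=({}^{\sigma^{-1}}\chi)\Psi.\tag{8}$$

Write $|\alpha|=\sum\alpha_c$. Each $W_c$ has degree one. Using the eigenvalues found above, a class in the summand $(\alpha,\beta,P)$ has
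$$\begin{aligned}\deg&=|\alpha|+\#P,&N_g&=\#J+2\#P,\\ \operatorname{age}g&=|\beta|+\delta,&\operatorname{age}g^{-1}&=\#I-|\beta|+\delta.\end{aligned}\tag{9}$$
For its image, exchange $\alpha$ with $\beta$ and $I$ with $J$. The A-bidegree of the class and the B-bidegree of its image both equal
$$\big(|\alpha|+|\beta|+\#P+\delta-\iota,\ \ \#J-|\alpha|+|\beta|+\#P+\delta-\iota\big).$$

**Proof of Theorem A.** A vector $\xi=(\xi_\sigma)\in\bigoplus_{\sigma\in S}\mathcal U_\sigma$ lies in $\mathcal A(W,G)$ if and only if:

(i) $\hat\chi\xi_\sigma=(\chi,\gamma(\sigma))^{-1}\xi_\sigma$ for all $\chi\in H^T$ and $\sigma\in S$;

(ii) $\mu\tau\xi=\xi$ for all $\mu\tau\in G$.

Here (i) says that $\xi$ is supported on the sectors of $G$.

Use (8) to translate these conditions to $\eta=\Psi\xi$. Condition (ii) for $\tau=1$ says that $\eta$ is supported on the sectors of $G^\star$. Given this, (ii) says that $\eta$ is invariant under each $\tau\in S$, acting on the sector of $g=\chi_0\sigma$ with the extra factor
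$$({}^\tau\chi_0,\gamma(\tau))^{-1}=(\chi_0,\gamma(\tau^{-1})).$$
Condition (i) says that $\eta$ is invariant under each $\chi\in H^T$, acting on that sector with the extra factor
$$({}^\sigma\chi,\gamma(\sigma))=(\chi,\gamma(\sigma^{-1}))^{-1}.$$
These two factors equal $\omega(h,g)/\omega(hgh^{-1},h)$ for $h=\tau$ and $h=\chi$ respectively. Such elements generate $G^\star$. Hence $\Psi$ maps $\mathcal A(W,G)$ onto $\mathcal B^{\ell,\omega}(W^T,G^\star)$. ∎

**Proof of Corollary B.** Under CPC, Theorem A and Lemma 1 give (1).

In the E-function of [EG4], a class contributes $(-1)^{N_g}t^{p-n/2}\bar t^{\,q-n/2}$, where $p=N_g-\deg+\operatorname{age}g$ and $q=\deg+\operatorname{age}g$. By (9), a class and its image satisfy
$$q=q^\vee,\qquad p+p^\vee=n,\qquad N_g+N_{g^\vee}\equiv\#\mathcal C\equiv n\pmod2.$$
This gives (2).

Conversely, take $H=D$, so that $H^T=1$. For commuting $\sigma,\tau$, let $\mu_{\sigma,\tau}\ge1$ be the Milnor number of $W^T$ on their common fixed space. By Wall's formula [Wa], the trace of $\tau$ on the sector $\Omega_\sigma$ of $W^T$ is $\det(\tau|V^\sigma)\,\mu_{\sigma,\tau}$. Theorem A therefore gives
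$$\dim\mathcal A(W,D\rtimes S)-\dim\mathcal B(W^T,S)=\frac1{\#S}\sum_{\sigma\tau=\tau\sigma}\big(1-\det(\tau|V^\sigma)\big)\mu_{\sigma,\tau}.$$
All terms are non-negative. By Lemma 1, they all vanish only under CPC. ∎

## 5. Calabi–Yau complete intersections

Now $M$ and $N$ are dual lattices, so $T_\nu=\{x\in T:\sigma x=\mathbf e(\nu)x\}$. Put
$$\psi_j(\nu)=-\min_{a\in\Delta_j}\langle a,\nu\rangle,\qquad\psi=\sum_j\psi_j.$$
Let $K\subset M_{\mathbb R}\oplus\mathbb R^r$ be the cone spanned by the $\Delta_j\times\{e_j\}$. Its dual cone
$$K^\vee=\{(\nu,p):p_j\ge\psi_j(\nu)\text{ for all }j\}$$
is spanned by the $\nabla_j\times\{e_j\}$ [BB1]. On both sides, $\deg$ denotes the sum of the last $r$ coordinates.

Let $f_j$ be the invariant equations of $X$, with Newton polytopes $\Delta_j$, and put $f=\sum y_jf_j$. For a face $F$ of $K$, let $f_F$ be the part of $f$ supported on $F$. *Nondegenerate* means that $f_F$ has no critical point on $T\times(\mathbb C^*)^r$ for any $F\ne0$. In particular, the initial forms of the $f_j$ in any direction have independent differentials at their common zeros in $T$.

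Fix commuting $\sigma,\tau\in\Gamma$. Put $L=uv$, $t=u/v$ and $\delta=\frac12\operatorname{codim}V^\sigma$. Note that $\delta$ is the age of $\sigma$ on $V_{\mathbb C}$. For a variety $Y$ with an action of $\tau$, let
$$E_\tau(Y)=\sum_{i,p,q}(-1)^i\operatorname{tr}\big(\tau\mid\mathrm{gr}_F^p\,\mathrm{gr}^W_{p+q}H^i_c(Y)\big)u^pv^q.$$
For a stack we use its coarse space. This invariant is additive over invariant stratifications, and strata moved by $\tau$ contribute zero. By the Leray spectral sequence, passing to an equivariant principal bundle under a torus $T'$ multiplies it by $\det(L-\tau\mid\operatorname{Lie}T')$. Passing to an affine bundle of rank $k$ multiplies it by $L^k$.

### 5.1. Twisted sectors

Choose a $\Gamma$-invariant simplicial fan $\Sigma$ refining the normal fan of $\sum\Delta_j$. Let $\mathcal X$ be the closure of $\{f_1=\dots=f_r=0\}$ in its toric stack. By nondegeneracy, $\mathcal X$ is smooth and transverse to the toric strata. By adjunction, the divisor of a primitive ray generator $b_i$ has log discrepancy $\psi(b_i)$ over $X$.

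Let $C\in\Sigma$ be a $\sigma$-stable cone with generators $b_1,\dots,b_s$. Its chart is $[(\mathbb C^s\times T)/\mathbb G]$, where $\mathbb G=(\mathbb C^*)^s$ acts by
$$h(\xi,x)=(h\xi,b(h)^{-1}x),\qquad b(h)=\prod b_i(h_i).$$
In this chart, $\mathcal X$ has the equations
$$\tilde f_j=f_j(b(\xi)x)\prod_i\xi_i^{\psi_j(b_i)}.$$
At $\xi=0$ they restrict to the initial forms $f_{j,C}(x)$.

The $\sigma$-fixed stack of the stratum $\xi=0$ consists of the pairs $(x,h)$ with $\sigma x=b(h)x$, modulo $\mathbb G$. Here $\mathbb G$ acts on $h$ by conjugating $h\sigma$. The class of $h$ is determined by its products $\mathbf e(\beta_c)$ over the $\sigma$-cycles $c$ of rays. These are roots of unity, and we take $0\le\beta_c<1$.

Let $Y_{C,\beta}$ be the corresponding piece of the fixed stack $\mathcal X^\sigma$. Put $\psi_c=\psi(b_i)$ for $i\in c$, and define
$$\operatorname{wt}(C,\beta)=\operatorname{age}(h\sigma\mid T\mathcal X)+\sum_c\beta_c(\psi_c-1),$$
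$$E_{\sigma,\tau}(X)=\sum_{(C,\beta)\text{ fixed by }\tau}L^{\operatorname{wt}(C,\beta)}E_\tau(Y_{C,\beta})\prod_o\frac{L^{\#o}-1}{L^{\#o\cdot\psi_o}-1}.\tag{10}$$
Here $o$ runs over the $\tau$-orbits on the set of cycles, and $\psi_o=\psi_c$ for $c\in o$. Proposition 4 shows that (10) does not depend on $\Sigma$.

Two choices of $\Sigma$ identify (10) with the standard invariants.

*Crepant fans.* Suppose all $\psi(b_i)=1$. Then (10) is the graded trace of $\tau$ on $H^*(\mathcal X^\sigma)$, shifted by age. So $\frac1{\#\Gamma}\sum_{\sigma\tau=\tau\sigma}E_{\sigma,\tau}$ is the Chen–Ruan Hodge polynomial of $[\mathcal X/\Gamma]$. For $\Gamma\subset\mathrm{SL}(M)$, inserting $\varepsilon(\sigma,\tau)$ gives the version with spin discrete torsion, by Lemma 1.

*Smooth fans.* One can always choose $\Sigma$ smooth and such that the stabiliser of each cone fixes its rays [AW]. Then $\mathcal X$ is an equivariant log resolution, and the same average is Batyrev's orbifold E-function. The McKay correspondence [Ba, Ya] states that it equals $E_{\rm st}(X/\Gamma)$ if $\Gamma$ acts freely in codimension one.

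This hypothesis holds for $\Gamma\subset\mathrm{SL}(M)$. The $df_j$ are invariant and independent, so the fixed locus of $\sigma$ in $X\cap T$ has codimension $2\delta$. Thus the action is generically free. It also preserves the holomorphic volume form, so no non-trivial element fixes a divisor pointwise.

For $\Gamma\subset\mathrm{SL}(M)$ we therefore have the first formula below, and we take the second as the definition of the twisted invariant:
$$E_{\rm st}(X/\Gamma)=\frac1{\#\Gamma}\sum_{\sigma\tau=\tau\sigma}E_{\sigma,\tau}(X),\qquad E^{\rm spin}_{\rm st}(X/\Gamma)=\frac1{\#\Gamma}\sum_{\sigma\tau=\tau\sigma}\varepsilon(\sigma,\tau)E_{\sigma,\tau}(X).$$
So consequences 1–3 of Theorem C follow from (3), which we now prove.

### 5.2. A lattice sum

For a $\tau$-invariant function $h$ on $Y$, put $E_\tau(Y,h)=E_\tau(h^{-1}(0))-E_\tau(h^{-1}(1))$.

**Proposition 4.** *As a series in $L^{-1}$,*
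$$L^{r-\delta}E_{\sigma,\tau}(X)=\sum_{(\nu,p)}L^{-\sum p_j}\,E_\tau\big(T_{-\nu}\times(\mathbb C^*)^r,\ f_{K\cap(\nu,p)^\perp}\big),\tag{11}$$
*where $(\nu,p)$ runs over the $\tau$-fixed points of $K^\vee\cap(\bar N\oplus\mathbb Z^r)$.*

*Proof.* Fix $(C,\beta)$ and integers $k_c\ge1$. We may normalise $h$ so that $h_i=\mathbf e((\beta_c-k_c)/\#c)$ for $i\in c$. Then $b(h)=\mathbf e(-\nu)$, where
$$\nu=\sum_c(k_c-\beta_c)\,\bar b_c$$
and $\bar b_c$ is the average of the $b_i$ with $i\in c$. The equation $\sigma x=b(h)x$ is solvable exactly when $\nu\in\bar N$. Every $\nu\in\bar N$ arises from exactly one triple $(C,\beta,k)$, since it lies in the relative interior of a unique cone.

The stabiliser of $h$ is $\mathbb G^\sigma$. Hence
$$Y_{C,\beta}=[Z_\nu/\mathbb G^\sigma],\qquad Z_\nu=\{x\in T_{-\nu}:f_{j,C}(x)=0\text{ for all }j\}.$$
For $\tau$-fixed $\nu$, this gives $E_\tau(Z_\nu)=E_\tau(Y_{C,\beta})\prod_o(L^{\#o}-1)$.

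The tangent space of the toric stack is $(\mathbb C^s\oplus N_{\mathbb C})/\operatorname{Lie}\mathbb G$. On it, $h\sigma$ has age $\sum\beta_c+\delta$. Moreover $\tilde f_j\circ h\sigma=\mathbf e(-\psi_j(\nu))\tilde f_j$. So the normal space of $\mathcal X$ has age $\sum_j(\lceil\psi_j(\nu)\rceil-\psi_j(\nu))$. Since $\psi(\nu)=\sum(k_c-\beta_c)\psi_c$, we get
$$\operatorname{wt}(C,\beta)-\sum_ck_c\psi_c=\delta-\sum_j\lceil\psi_j(\nu)\rceil.$$
Summing the geometric series over $\tau$-invariant $k$ turns (10) into
$$E_{\sigma,\tau}(X)=L^\delta\sum_{\nu\in\bar N^\tau}L^{-\sum\lceil\psi_j(\nu)\rceil}E_\tau(Z_\nu).\tag{12}$$

Now fix $\nu$ in (11). If $\psi_j(\nu)\notin\mathbb Z$, the transformation rule for $\tilde f_j$ shows that $f_{j,C}$ vanishes on $T_{-\nu}$. So the function in (11) is the sum of the $y_jf_{j,C}$ over those $j$ with $p_j=\lceil\psi_j(\nu)\rceil$.

Since $(L-1)\sum_{p>p_0}L^{-p}=L^{-p_0}$, the larger values of $p_j$ together contribute the stratum $y_j=0$. The sum over $p$ is therefore
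$$L^{-\sum\lceil\psi_j(\nu)\rceil}\,E_\tau\Big(T_{-\nu}\times\mathbb C^r,\ \sum y_jf_{j,C}\Big).$$
Over the complement of $Z_\nu$, the level sets $0$ and $1$ are affine bundles of the same rank, and they cancel. So the last factor is $L^rE_\tau(Z_\nu)$. Comparison with (12) gives (11). ∎

### 5.3. The contribution of a face

From now on, $M,N,T$ denote the enlarged objects $M\oplus\mathbb Z^r$, $N\oplus\mathbb Z^r$ and $T\times(\mathbb C^*)^r$. Sums over $m$ and $\nu$ run over $\tau$-fixed points of $\bar M$ and $\bar N$. Put
$$\varphi(m,\nu)=\operatorname{tr}(\tau^{-1}\mid U_{m,\nu}).$$
Translating $\nu$ by an element of $N^{\langle\sigma,\tau\rangle}$ does not change $T_\nu$. Multiplication by a character $a\in M^{\langle\sigma,\tau\rangle}$ is an equivariant isomorphism $U_{m,\nu}\to U_{m+a,\nu}$. So $\varphi$ is periodic in both arguments. Lemma 2 gives
$$\varphi(m,\nu)=\varphi^\vee(\nu,m).\tag{13}$$

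Let $\mathcal P$ be the poset of faces of $K$ stable under $\sigma$ and $\tau$. A stable face has a fixed point in its relative interior, so $\mathcal P$ is the face poset of the cone $K^{\langle\sigma,\tau\rangle}$. Write $\langle F\rangle$ for the linear span of $F$. For $F'\le F$ in $\mathcal P$, put
$$\rho(F)=\dim F^\sigma,\qquad s(F)=(-1)^{\dim F^{\langle\sigma,\tau\rangle}},\qquad\kappa(F',F;L)=\det\big(L-\tau\mid\langle F\rangle^\sigma/\langle F'\rangle^\sigma\big).$$

We work in the incidence algebra of $\mathcal P$, with the involution $a^\dagger(F',F;L)=L^{\rho(F)-\rho(F')}a(F',F;L^{-1})$. Since $\tau$ is real and of finite order,
$$\kappa^\dagger(F',F)=s(F')s(F)\,\kappa(F',F).$$
The function $\kappa$ is multiplicative along chains. Euler's relation for face posets therefore gives $\kappa^\dagger\kappa=1$.

Fix a $\tau$-fixed $\nu\in\bar N$, and let $F\in\mathcal P$ be orthogonal to $\nu$. Let $Y_F$ be the quotient of $T_{-\nu}$ by the subtorus with Lie algebra $(F^\perp)^\sigma_{\mathbb C}$. It has dimension $\rho(F)$, and $f_F$ descends to it. Put $R_\nu(F)=E_\tau(Y_F,f_F)$, so that
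$$E_\tau(T_{-\nu},f_F)=R_\nu(F)\,\kappa(F,K;L).\tag{14}$$
For a polynomial $a(u,v)$, write $a^\circ=a(v^{-1},u^{-1})$.

**Lemma 5.**

(a) *$R_\nu(F)$ has total degree at most $\rho(F)$ in $u,v$.*

(b) $L^{\rho(F)}R_\nu(F)^\circ=\sum_{F'\le F}R_\nu(F')\,\kappa^\dagger(F',F;L)$.

(c) $R_\nu(F)(t,1)=\kappa(0,F;t)\sum_{m\in F}\varphi(m,-\nu)\,t^{\deg m}$.

*Proof.* If $F=0$, then $R_\nu(0)=\varphi(0,-\nu)$ is the number of $\tau$-stable components of $T_{-\nu}$, and all three claims hold. Let $F\ne0$ and write $\rho=\rho(F)$.

The variety $T_{-\nu}$ is the fixed locus of the finite-order automorphism $x\mapsto\mathbf e(\nu)\sigma x$. This automorphism preserves $f_{F'}$ for every nonzero $\sigma$-stable face $F'\le F$. A nonzero invariant covector stays nonzero on the invariant subspace. Hence $f_{F'}$ has no critical point on $T_{-\nu}$. Also, $f_{F'}$ is the part of $f_F$ whose averaged exponents lie in the face $F'^\sigma$ of $F^\sigma$.

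Let $Y=Y_F/\mathbb C^*$, where $\mathbb C^*$ scales the $y_j$, and let $Z\subset Y$ be the zero locus of $f_F$. Each component of $Y$ is a torus torsor of dimension $\rho-1$. By the previous paragraph, $Z$ is a nondegenerate hypersurface in each component, with full-dimensional Newton polytope $F^\sigma\cap\{\deg=1\}$. Since $f_F$ is homogeneous of degree one,
$$R_\nu(F)=L\,E_\tau(Z)-E_\tau(Y).$$

Choose a smooth $\tau$-invariant refinement of the normal fan of this polytope in which $\tau$-stable cones are fixed pointwise. It gives a smooth compactification $\widehat Y$ with boundary $\partial$. The closure $\widehat Z$ is smooth and transverse to $\partial$.

(a) By [DK, §3], the Gysin map $H^i_c(Z)(-1)\to H^{i+2}_c(Y)$ is an isomorphism for $i>\rho-2$. It is equivariant, so these terms cancel in $R_\nu(F)$. The remaining terms have weight at most $\rho$, because $H^i_c$ has weights at most $i$.

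(b) Let $B$ be $Y$ or $Z$. Let $B_C$ be the stratum of a cone $C$, and $\widehat B_C$ its closure. All sums below are over $\tau$-stable cones.

By inclusion–exclusion, $E_\tau(B)=\sum_C(-1)^{\dim C}E_\tau(\widehat B_C)$. Poincaré duality and Hodge symmetry give $L^{\dim B-\dim C}E_\tau(\widehat B_C)^\circ=E_\tau(\widehat B_C)$. Therefore
$$L^{\dim B}E_\tau(B)^\circ=\sum_C(-L)^{\dim C}E_\tau(\widehat B_C)=\sum_C(1-L)^{\dim C}E_\tau(B_C).$$
It follows that
$$L^\rho R_\nu(F)^\circ=\sum_C(1-L)^{\dim C}\big(LE_\tau(Z_C)-E_\tau(Y_C)\big)+(1-L)L^{\rho-1}E_\tau(Y)^\circ.$$
Since $(L-1)E_\tau(Y)=R_\nu(0)\kappa(0,F)$, the last term is $R_\nu(0)\kappa^\dagger(0,F)$.

Suppose the interior of $C$ lies in the open normal cone of a nonzero face $F'\in\mathcal P$. Then
$$(L-1)^{\dim C}\big(LE_\tau(Z_C)-E_\tau(Y_C)\big)=E_\tau(Y_F,f_{F'})=R_\nu(F')\kappa(F',F).$$
The interiors of these cones $C$ partition the $\tau$-fixed part of that open normal cone. This part is an open cell of dimension $\dim F^{\langle\sigma,\tau\rangle}-\dim F'^{\langle\sigma,\tau\rangle}$. So the signs $(-1)^{\dim C}$ sum to $s(F')s(F)$, which proves (b).

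(c) By Deligne's description of the Hodge filtration,
$$E_\tau(B)(t,1)=\sum_p(-t)^p\,\chi_\tau\big(\widehat B,\Omega^p(\log\partial)(-\partial)\big),$$
where $\chi_\tau$ is the alternating trace on sheaf cohomology.

Put $M'=\langle F\rangle^\sigma\cap\ker\deg$, $\lambda(t)=\det(1-t\tau\mid M')$ and $\mathcal I=\mathcal O(-\widehat Z)$. The bundle $\Omega^1_{\widehat Y}(\log\partial)$ is $\mathcal O\otimes M'$. The conormal sequence of $\widehat Z$, read in equivariant K-theory, gives
$$E_\tau(Z)(t,1)=\lambda(t)\,\chi_\tau\Big(\frac{1-\mathcal I}{1-t\mathcal I}\,\mathcal O(-\partial)\Big),\qquad E_\tau(Y)(t,1)=\lambda(t)\,\chi_\tau(\mathcal O(-\partial)).$$
Hence
$$R_\nu(F)(t,1)=(t-1)\lambda(t)\sum_{k\ge0}t^k\chi_\tau\big(\mathcal I^k(-\partial)\big).$$

The canonical bundle of $\widehat Y$ is $\mathcal O(-\partial)\otimes\det M'$. On each component, $\mathcal O(k\widehat Z)$ is a nef toric line bundle. So it has no higher cohomology, and its space of sections is $f_F^{-k}\bigoplus U_{m,-\nu}$, summed over all $m\in F\cap\bar M$ of degree $k$. Only the $\tau$-fixed $m$ contribute to the trace. Serre duality gives
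$$\chi_\tau\big(\mathcal I^k(-\partial)\big)=\det(-\tau\mid M')\sum_{m\in F,\ \deg m=k}\varphi(m,-\nu).$$
Finally, $(t-1)\lambda(t)\det(-\tau\mid M')=\kappa(0,F;t)$. ∎

### 5.4. Proof of Theorem C

The function $\rho$ is strictly increasing on $\mathcal P$, and $\kappa^\dagger\kappa=1$. By [Pr, Theorem 2.2], there is a unique Kazhdan–Lusztig–Stanley function $g$ satisfying
$$g(F,F)=1,\qquad\deg g(F',F)<\tfrac12\big(\rho(F)-\rho(F')\big)\ \ \text{for }F'<F,\qquad g^\dagger=\kappa g.$$
Let $F^*=K^\vee\cap F^\perp$ be the dual face, and define $\kappa^\vee$ and $g^\vee$ for $K^\vee$ in the same way. Then $\kappa^\vee(F^*,F'^*)=\kappa(F',F)$. The inverse $g^{-1}$ obeys the same degree bounds as $g$, and $(g^{-1})^\dagger=g^{-1}\kappa^\dagger$. Uniqueness of $g^\vee$ therefore gives
$$g^{-1}(F',F)=s(F')s(F)\,g^\vee(F^*,F'^*).\tag{15}$$

Put
$$\tilde S_\nu(F)=\sum_{F_1\le F}R_\nu(F_1)\,g(F_1,F;L).$$
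By Lemma 5(a), its total degree is at most $\rho(F)$. By Lemma 5(b) and the identity $\kappa^\dagger g^\dagger=g$, it satisfies $L^{\rho(F)}\tilde S_\nu(F)^\circ=\tilde S_\nu(F)$. So it is homogeneous of degree $\rho(F)$, and it is determined by its value at $(t,1)$. Lemma 5(c) gives
$$\tilde S_\nu(F)=v^{\rho(F)}\sum_{F_1\le F}\kappa(0,F_1;t)\,g(F_1,F;t)\sum_{m\in F_1}\varphi(m,-\nu)\,t^{\deg m}.\tag{16}$$

Group the terms of (11) by the face $F'=K\cap\nu^\perp$. Using (14) and $R_\nu=\tilde S_\nu g^{-1}$, we get
$$L^{r-\delta}E_{\sigma,\tau}(X)=\sum_{F\le F'}g^{-1}(F,F';L)\,\kappa(F',K;L)\sum_{\nu\in\operatorname{relint}F'^*}\tilde S_\nu(F)\,L^{-\deg\nu}.\tag{17}$$

Being periodic, $\varphi$ is a finite linear combination of products of characters in $m$ and $\nu$. So all the series are rational functions. Apply Stanley's reciprocity theorem for rational cones [Sta] to each character in $\nu$. It gives
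$$\sum_{\nu\in\operatorname{relint}F'^*}\varphi(m,-\nu)L^{-\deg\nu}=s(F'^*)\sum_{\nu\in F'^*}\varphi(m,\nu)L^{\deg\nu}.$$
Substitute this, (15) and (16) into (17), and write $F_2=F'^*$. Since $s(F^*)=s(F)s(K)$, the result is
$$L^{r-\delta}E_{\sigma,\tau}(X)=\sum_{F\in\mathcal P}s(F^*)\,v^{\rho(F)}\Lambda_F(t,L),\tag{18}$$
where
$$\Lambda_F(t,L)=\sum_{\substack{F_1\le F\\F_2\le F^*}}\kappa(0,F_1;t)\,g(F_1,F;t)\,\kappa^\vee(0,F_2;L)\,g^\vee(F_2,F^*;L)\sum_{\substack{m\in F_1\\\nu\in F_2}}\varphi(m,\nu)\,t^{\deg m}L^{\deg\nu}.$$

By (13), $\Lambda^\vee_{F^*}(L,t)=\Lambda_F(t,L)$. The substitution $v\mapsto v^{-1}$ exchanges $t$ and $L$. Comparing (18) for $X$ and for $X^\vee$, we obtain
$$L^{r-\delta}E_{\sigma,\tau}(X;u,v)=s(K)\,v^{\rho(K)}\,t^{r-\delta}E_{\sigma,\tau}(X^\vee;u,v^{-1}).$$
Finally, $\rho(K)=n-2\delta+r$ and $s(K)=(-1)^{n-r}\varepsilon(\sigma,\tau)$. This is (3). ∎

## 6. The Klein four-group on the quintic

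Let $X$ be the Fermat quintic threefold and $\Gamma=\langle(12)(34),(13)(24)\rangle$. Then $\varepsilon=-1$ on the six ordered pairs that generate $\Gamma$.

Each involution fixes a line and a plane quintic curve of genus 6. By the Lefschetz formula, it has trace 5 on $H^{2,1}(X)$. So the untwisted sector contributes $(h^{1,1},h^{2,1})=(1,29)$.

A second involution has six fixed points on the genus 6 curve, so the quotient curve has genus 2. Each of the three twisted sectors therefore contributes $(2,2)$. With spin discrete torsion we take anti-invariants instead, and each contributes $(0,4)$. Together with Theorem C, this gives the following values of $(h^{1,1},h^{2,1})$.

| | no twist | spin twist |
|---|---|---|
| $X/\Gamma$ | $(7,35)$ | $(1,41)$ |
| $X^\vee/\Gamma$ | $(41,1)$ | $(35,7)$ |

So the untwisted conjecture of [St] fails for this group, contrary to the verification for subgroups of $A_5$ announced there.

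The pairs $(7,35)$ and $(1,41)$ are exactly the mismatched A-model and B-model dimensions in the "bad example" of [PWW, §6.2]. The B-model computed there is the mirror of the A-model with spin discrete torsion.
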